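# Charged and neutral Higgs bosons heavier than the vector-like quark in final states with six bottom quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascade decays of vector-like quarks are projected to probe heavy Higgs bosons up to 2.2 TeV at the HL-LHC. That value follows from requiring the Higgs bosons to be lighter than the quark. We show that this requirement can be dropped at large $\tan\beta$. In the type-II two Higgs doublet model, three-body decays through virtual $H$, $A$ and $H^\pm$ grow as $\tan^4\beta$ relative to decays to $W$, $Z$ and $h$, and the mixing coupling cancels in the ratio. The resulting six-bottom signal is a superposition of on-shell cascades, which allows us to recast the published analysis with five $b$-tags. For a 1.8 TeV quark doublet coupled to $H_d$ and 3 ab$^{-1}$, the expected 95% CL reach for charged and neutral Higgs bosons is 2.6–2.8 TeV at $\tan\beta=50$ and 3.0–3.3 TeV at $\tan\beta=60$. The ranges correspond to two treatments of the signal efficiency, both based on the existing simulation.

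## 1. Introduction

Additional Higgs bosons are hard to produce at the LHC, whereas new quarks are pair produced through QCD. If both exist, the quarks can serve as a source of the Higgs bosons [1, 2]. Dermisek, Lunghi, McGinnis and Shin showed that the resulting final states with six bottom quarks probe masses of about 2 TeV at the High Luminosity LHC [3, 4]. Their later study, which adds $\tau$ channels and combines the members of a quark doublet, reaches heavy Higgs masses of 2.2 TeV for a doublet and 2.0 TeV for a singlet [5]. More recent studies of such cascades [6–8] do not, to our knowledge, go higher. For comparison, direct searches for $H,A\to\tau\tau$ are projected to reach 2.55 TeV at $\tan\beta=50$, using 6 ab$^{-1}$ from ATLAS and CMS together [9]. Direct searches for $H^\pm$ are weaker [10].

All of these cascade analyses take the Higgs bosons to be on shell, so their reach in the Higgs mass cannot exceed their reach in the quark mass. Here we consider the opposite hierarchy. We find that the six-bottom signal survives well beyond the kinematic threshold at large $\tan\beta$, the regime of Yukawa unification in the MSSM with a vector-like family [11].

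The closest earlier idea is due to Dobrescu and Yu [12]. They pointed out that three-body decays through heavy leptoquarks or diquarks can dominate, and can give six bottom quarks, if the tree-level mixing of the new quark vanishes. In the model studied here the mixing is present at tree level. One Yukawa coupling controls both the mixing and the three-body decay, so the branching ratio is a prediction.

The decay rates below are derived at tree level. The collider reach is a recast of the simulation in ref. [4], and no new simulation is performed. The efficiency for virtual Higgs bosons is therefore an estimate, and we show how little the result depends on it.

## 2. Decays of vector-like quarks through virtual heavy Higgses

We use the type-II model of ref. [2]. The lightest new multiplet, of mass $M$, is either a doublet $Q=(t_4,b_4)$ or a singlet $B=b_4$, and heavier multiplets are ignored. The relevant couplings are

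$$
\mathcal L\supset-\left(y_b\bar q_Lb_R+y_\tau\bar l_L\tau_R+\lambda_Q\bar Q_Lb_R+\lambda_B\bar q_LB_R\right)H_d-\left(y_t\bar q_Lt_R+\kappa_Q\bar Q_Lt_R\right)H_u+\text{h.c.}
\tag{2.1}
$$

In the alignment limit $H_d=c_\beta\Sigma+s_\beta\Phi$. Here $\Sigma$ is the Standard Model doublet, with $v=174$ GeV, and $\Phi=(H^+,(H+iA)/\sqrt2)$ has a common mass $m_H>M$. We work to leading order in $v/M$ and set $\kappa_Q=0$ until the end of this section. This is the "couplings to $H_d$ only" scenario of ref. [2].

Let $(\lambda,n)=(\lambda_Q,1)$ for either member of the doublet and $(\lambda,n)=(\lambda_B,2)$ for the singlet. The total width to $W$, $Z$ and $h$ is the width to the components of $\Sigma$,

$$
\Gamma_2=\frac{n\lambda^2c_\beta^2M}{32\pi},
\tag{2.2}
$$

in agreement with table 2 of ref. [2].

Exchange of $\Phi$ gives $t_4\to b\,t\bar b$ and $b_4\to b\,b\bar b$ for the doublet. For the singlet it gives $b_4\to b\,b\bar b$ and $b_4\to t\,\bar tb$ at equal rates. Degenerate $H$ and $A$ combine into one complex scalar, so the two $b$ quarks in $b\,b\bar b$ have opposite chiralities. There is therefore no interference between identical particles.

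Let $s$ be the squared mass of the virtual boson and $Y_b=y_bs_\beta=(m_b/v)\tan\beta$. In each of the $n$ channels, the spin-averaged squared amplitude is

$$
\overline{|\mathcal M|^2}=\lambda^2s_\beta^2\,\frac{M^2-s}{2}\;\frac{1}{(m_H^2-s)^2}\;3Y_b^2\,s .
\tag{2.3}
$$

The phase space is $ds\,ds'/(256\pi^3M^3)$, and the second Dalitz variable $s'$ spans an interval of length $M^2-s$. With $x=s/M^2$ and $r=m_H^2/M^2$,

$$
\frac{d\Gamma_3}{dx}=\frac{3n\lambda^2s_\beta^2Y_b^2M}{512\pi^3}\,\frac{x(1-x)^2}{(r-x)^2},\qquad 0<x<1 .
\tag{2.4}
$$

For $r\gg1$ this gives the contact width in eq. (5) of ref. [12], multiplied by a color factor of 3.

The integral of $x(1-x)^2/(r-x)^2$ from $x_1$ to $x_2$ is $G(r-x_1)-G(r-x_2)$, where

$$
G(u)=-\frac{u^2}{2}+(3r-2)u-(r-1)(3r-1)\ln u-\frac{r(r-1)^2}{u}.
\tag{2.5}
$$

The coupling $\lambda$ cancels in the ratio of widths:

$$
\frac{\Gamma_3}{\Gamma_2}=K\,I(r),\qquad K=\frac{3m_b^2}{16\pi^2v^2}\tan^4\beta,\qquad
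I(r)=3r-\frac52-(r-1)(3r-1)\ln\frac{r}{r-1}.
\tag{2.6}
$$

Two powers of $\tan\beta$ come from the suppression of $\Gamma_2$, and two come from $Y_b^2$. Decays of the virtual boson to $\tau\tau$ or $\tau\nu$ add a width $\rho\Gamma_3$, with $\rho=m_\tau^2/3m_b^2$. The branching ratio to three quarks is thus

$$
\mathcal B=\frac{KI(r)}{1+(1+\rho)KI(r)} ,
\tag{2.7}
$$

and it is the same for $t_4$ and $b_4$.

We take the running values at 3 TeV, $m_b/v=0.0130$ and $m_\tau/v=0.0103$ [13]. Then $\rho=0.21$, and $K=8.22,\ 20.07,\ 41.6$ for $\tan\beta=40,\ 50,\ 60$. Table 1 shows that at $\tan\beta=50$ more than a quarter of the decays go through the heavy Higgses even when $m_H=1.58\,M$.

| $r$ | 1 | 1.2 | 1.5 | 2 | 2.5 | 3 | 4 |
|---|---|---|---|---|---|---|---|
| $I(r)$ | 0.5 | 0.168 | 0.0774 | 0.0343 | 0.01945 | 0.01256 | 0.00649 |
| $\mathcal B$ | 0.764 | 0.664 | 0.539 | 0.375 | 0.265 | 0.193 | 0.113 |
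| $f$ | 0.529 | 0.692 | 0.690 | 0.671 | 0.658 | 0.649 | 0.638 |

**Table 1.** The function $I(r)$, the branching ratio (2.7) at $\tan\beta=50$, and the fraction $f$ defined in eq. (3.3) for $M=1.8$ TeV.

A simple lower bound on $I$ will be useful. The function $12x(1-x)^2$ is a probability density with mean $2/5$, and $(r-x)^{-2}$ is convex in $x$. Jensen's inequality therefore gives

$$
I(r)\ge\frac{1}{12\,(r-2/5)^2}.
\tag{2.8}
$$

The neglected terms are small in the region of interest. Exchange of $\Sigma$ in the same channel has relative amplitude $\cot^2\beta\,(r-x)/x$ and changes the rate by about a percent or less. Splittings within $\Phi$ are of relative order $v^2/m_H^2$. The absorptive part of the $\Phi$ self-energy is about $0.03\,s$ and matters only very close to $r=1$. The top mass lowers the channels containing top quarks at the 10% level, while evaluating $m_b$ at 1 TeV, nearer the typical virtual mass, would raise $K$ by 14%. At $\tan\beta=50$ the decays are prompt for $\lambda\gtrsim10^{-4}$.

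The singlet has only one mixing coupling, so eq. (2.7) is generic in that case. For the doublet, a nonzero $\kappa_Q$ adds $\kappa_Q^2s_\beta^2M/32\pi$ to $\Gamma_2$, so that

$$
K\to\frac{K}{1+(\kappa_Q/\lambda_Q)^2\tan^2\beta}.
\tag{2.9}
$$

The doublet results below thus assume $|\kappa_Q|\ll|\lambda_Q|\cot\beta$ at the TeV scale. This is a stronger condition than on-shell cascades require.

## 3. Signatures at hadron colliders

A scalar propagator carries no spin information. At fixed $x$, the amplitude is therefore proportional to that of an on-shell cascade through a scalar of mass $M\sqrt x$, for any polarization of the parent quark. For any selection, the yield from a pair of three-body decays is

$$
N=L\,\sigma_{\rm pair}\,\mathcal B^2\int_0^1\!dx\int_0^1\!dx'\,w(x)\,w(x')\,\epsilon(x,x'),\qquad w(x)=\frac{x(1-x)^2}{(r-x)^2I(r)} .
\tag{3.1}
$$

Here $L$ is the luminosity, and $\epsilon(x,x')$ is the efficiency for on-shell cascades through scalars of masses $M\sqrt x$ and $M\sqrt{x'}$. For $M=1.8$ TeV and $r=2.5$ one has $\langle x\rangle=0.44$. A Higgs boson of 2.8 TeV thus produces events resembling cascades through a scalar of about 1.2 TeV, close to the 1 TeV benchmark simulated in ref. [4].

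We keep the 5b selection of ref. [4] for that benchmark unchanged, so its backgrounds apply directly. It requires:

- five $b$-tagged jets separated by $\Delta R>0.5$;
- a large scalar sum $H_{Tb}$ of their transverse momenta;
- a pair with $0.6<m_{bb}<1.4$ TeV, contained in a triplet with $|m_{bbb}-M|<1$ TeV.

Let $\epsilon_0$ be the published efficiency and $\sigma_0=\sigma_{\rm pair}\epsilon_0$ the published fiducial cross section at unit branching ratio. We write

$$
N=\xi\,L\,\sigma_0\,\mathcal B^2 ,
\tag{3.2}
$$

where $\xi$ is the average of $\epsilon/\epsilon_0$ in eq. (3.1). We estimate $\xi$ in two ways.

**Restricted estimate.** The sensitivity found in refs. [4, 5] changes little for on-shell masses between 1 TeV and $M-200$ GeV. This is how ref. [5] converts its 2.4 TeV quark reach into a 2.2 TeV Higgs reach. We take $\epsilon=\epsilon_0$ when both virtual masses lie in this interval, and we discard all other events. Then

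$$
\xi=f^2,\qquad f=\int_{x_-}^{x_+}w(x)\,dx,\qquad x_-=\frac{(1\ \text{TeV})^2}{M^2},\quad x_+=\frac{(M-0.2\ \text{TeV})^2}{M^2}.
\tag{3.3}
$$

Equation (2.5) gives the values of $f$ in table 1, and $\xi\simeq0.45$.

The published simulations have $x=x'$, so we are interpolating to unequal masses. The counting of tags does not penalize them. Suppose the two decays are tagged independently, with probabilities $a,a'$ for three tags and $c,c'$ for exactly two. The probability of at least five tags is $P(x,x')=aa'+ac'+ca'$, and

$$
P(x,x')^2-P(x,x)P(x',x')=(ac'-a'c)^2\ge0 .
$$

Recentering the dijet window on each virtual mass is also unnecessary, as shown below.

**Inclusive estimate.** Discarding more than half of the signal is pessimistic. We can compare the full sample with the benchmark at parton level, for six massless $b$ quarks and unpolarized parents.

In the rest frame of a parent, the energy fractions $z_i=2E_i/M$ sum to 2. The first quark has $z_1=1-x$, and $z_2$ and $z_3$ are each uniform on $[x,1]$. The laboratory momenta are $p_i=\tfrac12Mz_ik_i$, where $k_i$ is the boost of an isotropic null vector of unit energy. The distribution of each $k_i$ is independent of the $z_j$. Three quantities are therefore exactly independent of $x$:

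- the pseudorapidity distribution of each jet;
- the probability that two given jets from different parents overlap;
- the mean scalar sum of transverse momenta, $M\langle k_T\rangle$ per parent.

The tagging efficiency used in the simulation is $0.85\tanh(p_T/400)\times25/(1+0.063p_T)$, with $p_T$ in GeV [14]. Between 250 and 1100 GeV it equals $0.93\,e^{-p_T/955}$ to about 2%. A product of such efficiencies depends only on the sum of the transverse momenta. Tagging and the $H_{Tb}$ cut thus feel $x$ mainly through the shape of this sum at fixed mean, an effect that we neglect.

Three losses remain. We evaluate them for $M=1.8$ TeV and $r=2.5$, relative to the benchmark value $x_0=0.309$.

*Soft jets.* A jet with rest-frame energy $E$, from a parent with four-velocity $U$, is distributed as $\delta(p\cdot U-E)\,d^3p/(4\pi E|\vec p\,|)$. Its density at $\vec p_T=0$ is $1/(2\pi E^2)$ for every $U$. It therefore fails a threshold $p_c\ll E$ with probability $2p_c^2/(Mz)^2$.

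At fixed $x$, the average of $z^{-2}$ over the three jets is $\tfrac13[(1-x)^{-2}+2/x]$, which equals 2.86 at $x_0$. Averaging with $w$, and writing $\ell=\ln[r/(r-1)]$, gives

$$
\langle z^{-2}\rangle=\frac{1}{3I(r)}\left[\frac1{r-1}-\ell+2\left(2-\frac1r-2(r-1)\ell\right)\right]=4.99 .
\tag{3.4}
$$

For $p_c=100$ GeV, the lower end of the range used in ref. [4], the additional loss is 1.3% per jet, or 7% for five jets. It scales as $p_c^2$.

*Overlaps within one decay.* The variable $x_{12}=m_{12}^2/M^2$ is uniform on $[0,1-x]$. Near zero it equals $x(1-x)k_T^2\Delta R^2/4$. Jets 1 and 2 thus lie within a distance $R$ with probability $x\langle k_T^2\rangle R^2/4$. Here $\langle k_T^2\rangle=\tfrac23+\tfrac43P_T^2/M^2$ for a parent of transverse momentum $P_T$.

There are four such pairs per event, and the overlap of jets 2 and 3 is negligible because $w(0)=0$. The additional loss is $(\langle x\rangle-x_0)\langle k_T^2\rangle R^2$, which is about 4% for $R=0.5$ and $P_T\simeq0.6M$.

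*Mass windows.* Any five of the six jets contain a complete triplet of mass $M$. Its three variables $x_{ij}=m_{ij}^2/M^2$ sum to one, and the dijet window is $1/9<x_{ij}<49/81$.

If the largest $x_{ij}$ is below $49/81$, it lies in the window, since it is at least $1/3$. If it is between $49/81$ and $7/9$, the other two sum to between $2/9$ and $32/81$, so the larger of them lies in the window. Failure therefore requires some $x_{ij}>7/9$. Within the interval (3.3), this happens only in the sliver $7/9<x<64/81$. In the full sample its probability is

$$
\int_{7/9}^1w\,dx+2\int_0^{2/9}\frac{2/9-x}{1-x}\,w\,dx=0.057+0.029 .
\tag{3.5}
$$

Multiplying the three survival factors gives $\xi\simeq0.82$. The losses overlap, so this treatment tends to overcount them. We adopt $\xi=0.8$ as the inclusive estimate and use it also for final states with top quarks. The weak dependence on $x$ agrees with table 4 of ref. [4], where the $4b2t$ efficiency stays between 5.1% and 6.9% across benchmarks with $x_0$ from 0.21 to 0.69.

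## 4. Reach of the HL-LHC

We use the statistical procedure of ref. [5]. For $n_b$ expected background events, the expected 95% CL limit $s_{\rm up}$ on the signal solves

$$
\Gamma(n_b+1,\,n_b+s_{\rm up})=0.05\,\Gamma(n_b+1,\,n_b),
\tag{4.1}
$$

where $\Gamma$ is the upper incomplete gamma function.

The inputs in table 2 are the leading-order 14 TeV cross sections from tables 3 and 4 of ref. [4]. For the doublet, $\sigma_0$ is the sum of the $6b$ and $4b2t$ entries. For the singlet we use $\sigma_0=(\sigma_{6b}+3\sigma_{4t2b})/4$. This assigns the mixed events the lower of the two efficiencies, consistent with the ordering found in ref. [4]. A signal entry quoted with a tighter $H_{Tb}$ cut is used as a lower bound for the looser cut.

| Quark | $M$ [TeV] | $L$ [ab$^{-1}$] | $H_{Tb}$ cut [GeV] | $\sigma_0$ [ab] | $n_b$ | $s_{\rm up}$ | $\mathcal B_0$ |
|---|---|---|---|---|---|---|---|
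| doublet | 1.8 | 3 | 1750 | $40.1+27.2$ | 23.7 | 11.4 | 0.238 |
| doublet | 2.0 | 3 | 1750 | $14.2+10.0$ | 23.7 | 11.4 | 0.396 |
| doublet | 1.8 | 6 | 1750 | $40.1+27.2$ | 47.5 | 15.3 | 0.195 |
| singlet | 1.8 | 3 | 1500 | $(40.1+3\times26.5)/4$ | 48.2 | 15.4 | 0.414 |

**Table 2.** Inputs to the recast, with $\mathcal B_0=\sqrt{s_{\rm up}/L\sigma_0}$.

These quark masses lie above the Run 2 pair-production limits of 1.7 TeV for $Wb$ and about 1.6 TeV for $hb$ or $Zb$ [15].

As a check, we apply the same inputs to on-shell cascades with branching ratio 0.9. At $M=2.2$ TeV the doublet has $\sigma_0=9.45$ ab, and $\sigma_0$ falls by a factor of 2.56 per 200 GeV. This gives a quark reach of 2.35 TeV, compared with the 2.4 TeV obtained in ref. [5] with NLO production.

By eq. (3.2), the search is sensitive when $\mathcal B\ge\mathcal B_0/\sqrt\xi$. Equations (2.7) and (2.8) show that this holds whenever

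$$
\boxed{\;M<m_H\le M\left[\frac25+\sqrt{\frac{K}{12}\left(\frac{\sqrt\xi}{\mathcal B_0}-1-\rho\right)}\;\right]^{1/2}}
\tag{4.2}
$$

For small $\mathcal B_0$ and large $K$, the reach grows linearly with $\tan\beta$ and only as the eighth root of the efficiency.

Table 3 gives the results. The inclusive entries follow from eq. (4.2), and the restricted entries solve $f\mathcal B=\mathcal B_0$ using eq. (2.5). For example, table 1 gives $f\mathcal B=0.252$ at $r=2$ and larger values at the smaller $r$ listed. The product falls to $0.238$ at $r=2.08$, which is $m_H=2.59$ TeV.

| Quark | $M$ [TeV] | $L$ [ab$^{-1}$] | $\tan\beta=40$ | $\tan\beta=50$ | $\tan\beta=60$ |
|---|---|---|---|---|---|
| doublet | 1.8 | 3 | 2.23 / 2.36 | **2.59 / 2.83** | 2.98 / 3.31 |
| doublet | 2.0 | 3 | 2.20 / 2.23 | 2.51 / 2.63 | 2.85 / 3.04 |
| doublet | 1.8 | 6 | 2.35 / 2.50 | **2.76 / 3.00** | 3.18 / 3.52 |
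| singlet | 1.8 | 3 | – / 1.98 | 2.10 / 2.32 | 2.33 / 2.68 |

**Table 3.** Expected 95% CL reach in $m_H=m_A=m_{H^\pm}$, in TeV, for the restricted / inclusive estimates. The on-shell reach with 3 ab$^{-1}$ is 2.2 TeV for the doublet and 2.0 TeV for the singlet [5].

At $\tan\beta=50$, both doublet estimates exceed the on-shell reach. At equal luminosity, 6 ab$^{-1}$, they also exceed the 2.55 TeV of the direct $\tau\tau$ search.

To test the stability of this conclusion, consider the first row at $\tan\beta=50$.

- **Efficiency.** For $\xi=1,\ 0.8,\ 0.5,\ 0.25$, eq. (4.2) gives $2.92,\ 2.83,\ 2.62,\ 2.29$ TeV. The reach stays above 2.2 TeV unless the efficiency is five times smaller than in the benchmark.
- **Decay rate.** A 20% change in $K$, which is the size expected of QCD corrections, moves the reach by about 4%. Taking $\kappa_Q=\lambda_Q\cot\beta$ halves $K$ and gives 2.46 TeV for $\xi=0.8$.
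- **Background.** As in ref. [4], no systematic uncertainty is included. Doubling the background lowers the inclusive reach to 2.70 TeV.

We have counted only events with two three-body decays. Two-body decays also give six bottom quarks when both $b_4$ decay to $b\,h$ or $b\,Z$ with $h,Z\to b\bar b$. For decoupled heavy Higgses this has probability $[(0.58+0.15)/2]^2=0.13$. These events are a background if the aim is to distinguish the heavy Higgses from the quark alone. Even if such boosted decays were selected as efficiently as resolved cascades, they would add 16 events, which is less than the doubling considered above. In that case, their depletion at nonzero $\mathcal B$ would be more than offset by events with one decay of each type.

A $5\sigma$ excess over 23.7 background events requires 28.3 signal events, using the significance $\sqrt{2[(s+n_b)\ln(1+s/n_b)-s]}$ [16]. Inserting this number in place of $s_{\rm up}$, with $\xi=0.8$, gives a discovery reach of 2.4 TeV at $\tan\beta=50$. This is above the previous exclusion reach of the cascade searches.

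## 5. Summary

Heavy Higgs bosons affect the decays of vector-like quarks even when they are too heavy to appear on shell. In the type-II model, the branching ratio through virtual $H$, $A$ and $H^\pm$ is given by eqs. (2.6) and (2.7). It depends only on $m_H/M$ and $\tan\beta$ for a down-type singlet or for a doublet coupled to $H_d$.

For a 1.8 TeV doublet and 3 ab$^{-1}$, the existing six-bottom selection is then expected to be sensitive to charged and neutral Higgs bosons up to 2.6–2.8 TeV at $\tan\beta=50$ and 3.0–3.3 TeV at $\tan\beta=60$. The previous reach was 2.2 TeV. The gain is confined to $\tan\beta\gtrsim40$, and the reach in the quark mass is unchanged. The efficiencies are inferred from published on-shell samples, and a dedicated simulation would fix $\xi$ in eq. (4.2).

In this regime the quark also has sizable decays to $W$, $Z$ and $h$. If it is found in those channels, the six-bottom rate measures $KI(r)$. For a given $\tan\beta$, this determines the mass of Higgs bosons that are too heavy to be produced in its decay.
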